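# Storage capacity of memory patterns and mixed states at every overlap in the sparse limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how close an equilibrium state can be to a memory pattern or to a mixed state in the sparsely encoded associative memory model with structural learning studied by Kimoto and Okada. For the memory pattern and the OR mixed state, we obtain the asymptotically exact storage capacity as a function of the required overlap $M$. For the memory pattern it is the perfect-recall capacity multiplied by $[M(2-M)/(1-(1-M)^2\sqrt{2/M})]^2$. This factor diverges at $M_*=0.3522\ldots$, the root of $2(1-M)^4=M$. The capacities of the other mixed states tend to zero if $M>M_*$, but are infinite if $M<M_*$. We also find the exact loading rate up to which a memory pattern and the OR mixed state coexist at one threshold value, and it does not depend on $M$. The results concern exact fixed points, and the proofs use neither replicas nor the self-consistent signal-to-noise analysis.

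## I. Introduction

Correlation learning stabilizes mixtures of the memory patterns as well as the patterns themselves. Amari interpreted these mixed states as concepts [1]. Parga and Rolls used them to represent an object independently of its view, by adding cross-correlation terms between the views to the learning rule [2].

When the firing rate $f$ of the patterns is small, replica theory gives a storage capacity $1/(2f|\ln f|)$ [3]. Kimoto and Okada studied mixed states in this regime, first for the conventional rule [4] and then for structural learning [5]. Using a one-step signal-to-noise argument and the self-consistent signal-to-noise analysis (SCSNA) [6], they reached three conclusions in [5]:

1. The capacities of the memory pattern and of the OR mixed state diverge as $1/|f\ln f|$.
2. The capacities of the other mixed states tend to zero.
3. The memory pattern and the OR mixed state can share a threshold value if equilibrium states in their neighborhoods are accepted.

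These methods do not decide whether an equilibrium state with a given overlap exists. For unbiased patterns, Gardner approached that question through the mean number of fixed points [7]. Newman proved existence near the patterns at small loading rates [8], and nonexistence bounds were proved in [9,10]. These bounds do not match. Gayrard constructed mixed memories rigorously [11]. The free energy was recently identified by Ali et al. [12], but it describes the Gibbs measure and does not locate the metastable states. For sparse patterns, the theorems of [13,14] treat the stability of the stored pattern itself, with about $\ln N$ firing neurons.

The closest mathematical work is on submatrices of Gaussian matrices. Their global and local optima were studied in [15], and a resemblance to the random energy model in the sparse limit was found in [16]. Gamarnik, Jagannath and Sen computed the largest energy at a given overlap with a planted submatrix [17]. An equilibrium state must satisfy one inequality for every neuron, which is a different condition from maximizing the energy.

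Here we prove matching existence and nonexistence results at the sparse limit, which sharpen or correct each of the three conclusions. To our knowledge, the dependence on the overlap is new even for the conventional model. We borrow three devices. The first is Newman's method of trapping a minimum of the energy. The second is the separation of finitely many condensed patterns from the rest, as in [12]. The third is Lindeberg replacement [18] combined with a comparison of Slepian type.

## II. Model

There are $N$ neurons and $P=\alpha N$ groups of $s$ memory patterns. The components $\eta_i^{\mu\nu}\in\{0,1\}$ are independent and equal 1 with probability $f$. Put $U^{\mu\nu}=\{i:\eta_i^{\mu\nu}=1\}$ and $\xi_i^\mu=(\eta_i^{\mu\nu}-f)_{\nu\le s}$. The couplings are those of [5]:

$$
J_{ii'}=\frac1{Nf(1-f)}\sum_{\mu=1}^{P}\xi_i^\mu\cdot B\xi_{i'}^\mu\quad(i\ne i'),\qquad J_{ii}=0,\qquad B_{\nu\nu'}=\delta_{\nu\nu'}+b(1-\delta_{\nu\nu'}).
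$$

We fix $s\ge1$ and $0\le b<1$. The case $s=1$ is the conventional model.

A state is identified with its set $S$ of firing neurons. The input to neuron $i$ is $F_i(S)=\sum_{i'\in S}J_{ii'}$, and the dynamics is $S\mapsto\{i:F_i(S)\ge\theta\}$. An *equilibrium state* is an exact fixed point of this map.

The *target* $V$ is either the memory pattern $U^{11}$ or the mixed state $\gamma^{(s,k)}$, which consists of the neurons that fire in at least $k$ patterns of group 1. The OR mixed state has $k=1$. Let $a$ be the firing rate of the target, and put $n=aN$ and $\ell=\ln(1/a)$. Define

$$
\theta_0=\sqrt{2\alpha a\ell\,\mathrm{tr}B^2},\qquad \alpha_0=\frac{\sigma^2}{2a\ell\,\mathrm{tr}B^2},
$$

where the signal strength $\sigma$ is 1 for the memory pattern and $(1+(s-1)b)\binom{s-1}{k-1}f^{k-1}$ for $\gamma^{(s,k)}$. As $f\to0$,

$$
\alpha_0^{\rm mem}\sim\frac1{2s(1+(s-1)b^2)f|\ln f|},\qquad
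\alpha_0^{(s,k)}\sim\binom{s-1}{k-1}\frac{(1+(s-1)b)^2\,f^{k-2}}{2s^2(1+(s-1)b^2)|\ln f|}.
\tag{1}
$$

As in [5], the recalled state is required to have the firing rate of the target. An *$(M,\delta)$-state* is an equilibrium state with

$$
\big||S|/n-1\big|\le\delta,\qquad |S\cap V|/n\ge M-\delta .
$$

The ratio $|S\cap V|/n$ differs from the overlap of [5] by $O(a)$.

We take $N\to\infty$ first and $f\to0$ second. "With high probability" refers to the first limit, and $o(1)$ to the two limits in this order. The loading rate depends on $f$, with $\alpha/\alpha_0\to\kappa\in(0,\infty]$.

The target is *$M$-stable* if, for every $\delta>0$ and all small $f$, an $(M,\delta)$-state exists at some threshold with high probability. It is *$M$-unstable* if, for some $\delta>0$ and all small $f$, with high probability none exists at any threshold. We write $\alpha_c(M)\sim\kappa_c\alpha_0$ if the target is $M$-stable for $\kappa<\kappa_c$ and $M$-unstable for $\kappa>\kappa_c$.

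## III. Results

### A. Signal, noise and storage capacity

From now on we divide all couplings and thresholds by $\theta_0$. The signal strength becomes $\rho_f=\sigma/\theta_0$, which tends to $\rho=\kappa^{-1/2}$.

The following picture motivates the results and is not used as a proof. Split a state into a part $R$ inside the target and a part $W$ outside it, with $|R|=mn$, $|W|=un$ and $u=1-m$. Split $R$ further into classes $R_\nu$ of sizes $p_\nu n$, according to the pattern in which the neurons fire. The signal on $R_\nu$ is $\rho\varphi_\nu(p)$, where

$$
\begin{aligned}
&\text{memory pattern (one class):}&&p_1=m\le1,&&\varphi_1=m,\\
&\text{OR mixed state ($s$ classes):}&&0\le p_\nu\le1/s,&&\varphi_\nu=\frac{s[bm+(1-b)p_\nu]}{1+(s-1)b}.
\end{aligned}
$$

When $\rho=0$ the signal plays no role, and we use one class for every target.

There are only $e^{O(n)}$ choices of $R$, too few to make the cross-talk noise within $R$ atypical. There are about $e^{un\ell}$ choices of $W$, so $W$ can have unusually strong couplings. Let their mean be $y_\nu/n$ between $W$ and $R_\nu$, and $z/n$ within $W$. A Gaussian estimate gives this event the probability $\exp[-un\ell(\sum p_\nu y_\nu^2+uz^2/2)]$.

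We therefore call $(p,y,z)$ *feasible for $(\rho,\theta)$* if

$$
\rho\varphi_\nu(p)+uy_\nu\ge\theta\qquad\text{whenever }p_\nu>0,\tag{2a}
$$

$$
\textstyle\sum_\nu p_\nu y_\nu+uz\ge\theta,\tag{2b}
$$

$$
\textstyle\sum_\nu p_\nu y_\nu^2+uz^2/2\le1.\tag{2c}
$$

The threshold will turn out to be at least 1, so we put

$$
\rho_c(M)=\inf\{\rho\ge0:\text{some triple with }m\ge M\text{ is feasible for }(\rho,1)\}.
$$

Let $M_*=0.3522\ldots$ be the root in $(0,1)$ of $2(1-M)^4=M$.

**Theorem 1.**

(i) For the memory pattern and $M_*<M\le1$, we have $\alpha_c(M)\sim\kappa_{\rm mem}(M)\,\alpha_0$, where

$$
\kappa_{\rm mem}(M)=\left[\frac{M(2-M)}{1-(1-M)^2\sqrt{2/M}}\right]^2 .
\tag{3}
$$

(ii) For the OR mixed state and $M_*<M\le 1$, we have $\alpha_c(M)\sim\kappa_{\rm OR}(M)\,\alpha_0$, where $\kappa_{\rm OR}=\rho_c^{-2}$. It satisfies $\kappa_{\rm mem}(M)\le\kappa_{\rm OR}(M)\le\kappa_{\rm mem}(M)/M^2$. If $M=j/s$ with $j$ an integer, then

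$$
\kappa_{\rm OR}(M)=\kappa_{\rm mem}(M)\left[\frac{1+(j-1)b}{M(1+(s-1)b)}\right]^2 .
\tag{4}
$$

For $M\le M_*$, both of these targets are $M$-stable at every finite $\kappa$.

(iii) Every target is 1-stable if $\kappa<1$. If $\kappa=\infty$, every target is $M$-stable for $M<M_*$ and $M$-unstable for $M>M_*$.

For $k\ge2$, Eq. (1) gives $\alpha_0\to0$, so any fixed loading rate has $\kappa=\infty$. The vanishing of these capacities stated in [5] is therefore true above $M_*$ and false below it.

**Theorem 2.** Let $s\ge2$, $0<M\le1$ and $\alpha/\alpha_0^{\rm mem}\to\kappa\in(0,\infty]$. If $\kappa<1/s$, then for every $\delta>0$ and small $f$, with high probability the memory pattern and the OR mixed state have $(M,\delta)$-states at a common threshold. If $\kappa>1/s$, then for some $\delta>0$ and small $f$, with high probability they do not.

### B. Uniform evaluation of the cross-talk noise

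Write $J=\sum_\mu J^\mu$ with $J^\mu_{ii'}=c_0\,\xi_i^\mu\cdot B\xi_{i'}^\mu$, and put $\omega=\sqrt{\rho_ff}$. Since $\sigma\asymp a/f$, the definitions give

$$
c_0\asymp\frac{\rho_f}n,\qquad \mathbb E(J^\mu_{ii'})^2=\frac1{2Pn\ell},\qquad \frac P{n\ell}\asymp\frac1{\omega^4\ell^2},\qquad \omega\ell\to0 .
\tag{5}
$$

The constants $C,c>0$ do not depend on $f$, $N$, or the parameters $K,\varepsilon,\delta$ below. We use the standard inequalities of Bennett, Bernstein, Hoeffding and McDiarmid [19]. With high probability the following hold, and we assume them throughout:

- $|V|=(1+o(1))n$, and every pattern has $(1+o(1))fN$ neurons.
- Any two patterns share at most $2f^2N$ neurons.
- $|V\cap U^{\mu\nu}|\le2fn$ for $\mu\ne1$.
- For $V=\gamma^{(s,k)}$, $|V\cap U^{1\nu}|=(1+o(1))\binom{s-1}{k-1}f^kN$.

An *anchor* consists of a set $\mathcal A$ of boundedly many groups and a set $G$ of neurons. The set $G$ is empty, or is $V$ (with $1\in\mathcal A$), or, when $a\asymp f$, is the union of all patterns in $\mathcal A$. In each case $G$ is determined by the groups in $\mathcal A$, and $|G|=O(n)$. The groups in $\mathcal A$ produce the *signal*, and the others produce the *noise*. Put

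$$
Q(T,D)=\frac1n\sum_{\mu\notin\mathcal A}\ \sum_{i\in T,\,i'\in D}J^\mu_{ii'}.
$$

A *kernel* is specified by boundedly many disjoint classes $D_j$, whose union $D$ has at most $3n$ neurons. It is a symmetric matrix $\Lambda$ that is constant on each $D_j\times D_{j'}$ and zero outside $D\times D$. Its values lie in a fixed finite set, and $K=\max|\Lambda|$. Put $\langle\Lambda,\Lambda'\rangle=n^{-2}\sum\Lambda_{ii'}\Lambda'_{ii'}$, with norm $\|\Lambda\|$, and

$$
H^\mu(\Lambda)=\frac1n\sum_{i\ne i'}\Lambda_{ii'}J^\mu_{ii'},\qquad X_j^{\mu\nu}=\sum_{i\in D_j}\xi_i^{\mu\nu}.
$$

Call group $\mu$ *regular* if $(X_j^{\mu\nu})^2\le nf/\omega$ for all $j,\nu$. Let $\tilde H^\mu$ equal $H^\mu$ for a regular group and 0 otherwise. Let $H$ and $\tilde H$ be the sums over $\mu\notin\mathcal A$.

A class is *$\varepsilon$-spread* if $|X_j^{\mu\nu}|\le\varepsilon n$ for all $\mu\notin\mathcal A$ and all $\nu$. For small $f$, this holds whenever the class shares at most $\varepsilon n$ neurons with each such pattern.

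We first record some estimates for a fixed kernel. Up to the diagonal terms, $H^\mu$ is a quadratic form in the $X_j^{\mu\nu}$. Bounding those terms by $(\xi_i^{\mu\nu})^2\le\xi_i^{\mu\nu}+2f$, we obtain

$$
|H^\mu|\le CK\rho_f\,n^{-2}\Big(nf+\max_{j,\nu}(X_j^{\mu\nu})^2\Big).
\tag{6}
$$

For large $N$, Bernstein's inequality shows that a group is irregular with probability at most $Ce^{-c/\omega}$, and also $\mathbb E(X_j^{\mu\nu})^8\le C(nf)^4$. Couplings on distinct pairs are centered and uncorrelated. Hence Eqs. (5) and (6) and the Cauchy–Schwarz inequality give

$$
\mathbb E\,H^\mu(\Lambda)H^\mu(\Lambda')=\frac{\langle\Lambda,\Lambda'\rangle+o(1)}{Pn\ell},\qquad
|\tilde H^\mu|\le\frac{CK\omega}n,\qquad
\mathbb E(H^\mu-\tilde H^\mu)^2\le\frac{CK^2e^{-c/\omega}}{Pn\ell}.
\tag{7}
$$

Since $\mathbb EH^\mu=0$, it follows that $P|\mathbb E\tilde H^\mu|\le CK\sqrt{P/(n\ell)}\,e^{-c/\omega}=o(1)$.

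**Lemma 1.** With high probability, the following hold simultaneously for all anchors and kernels.

(a) $\tilde H(\Lambda)\le\frac12\|\Lambda\|^2+|D\setminus G|/n+o(1)$.

(b) Fix positive numbers $\varepsilon_j,v_j$. If each $D_j$ is $\varepsilon_j$-spread and has at most $v_jn$ neurons, then $|H(\Lambda)-\tilde H(\Lambda)|\le CK\rho_f\sum_j\varepsilon_jv_j+o(1)$.

*Proof.* (a) Condition on the groups in $\mathcal A$. The remaining terms $n\ell\tilde H^\mu$ are independent and bounded by $CK\omega\ell=o(1)$. Expanding the exponential to second order and using Eq. (7) gives

$$
\ln\mathbb E\,e^{n\ell\tilde H(\Lambda)}\le n\ell\big(\tfrac12\|\Lambda\|^2+o(1)\big).
$$

The number of kernels with $|D\setminus G|=d$ is at most $e^{O(n)}\binom Nd\le e^{d\ell+O(n)}$. By Markov's inequality, the probability that one of them violates (a) by a fixed $\Delta>0$ is at most $e^{-\Delta n\ell/2}$. There are only polynomially many choices of $d$ and of the anchor.

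(b) Fix a set of at most $vn$ neurons, and let $X$ be one of its sums $X^{\mu\nu}$. For $0\le x\le\varepsilon n$ and small $f$, Bennett's inequality and the concavity of the logarithm give

$$
\mathrm{Prob}(|X|>x)\le2\exp\Big[-\frac x2\ln\Big(1+\frac x{3nf}\Big)\Big]\le2e^{-4\tau x^2},\qquad \tau=\frac{c\ell}{\varepsilon n}.
$$

Therefore $\mathbb E[e^{2\tau X^2};|X|\le\varepsilon n]\le3$. Put $Y=X^2\,1\{nf/\omega<X^2\le\varepsilon^2n^2\}$. By Cauchy–Schwarz, $\mathbb Ee^{\tau Y}\le1+Ce^{-c/\omega}$.

The $sP$ variables $Y^{\mu\nu}$ are independent, and $Pe^{-c/\omega}=o(n\ell)$. There are at most $e^{(v+o(1))n\ell}$ sets. Markov's inequality thus gives, for all of them,

$$
\sum_{\mu,\nu}Y^{\mu\nu}\le C\varepsilon(v+o(1))n^2 .
\tag{8}
$$

For an irregular group $\mu\notin\mathcal A$, the maximum in Eq. (6) exceeds $nf$ and equals one of the variables $Y^{\mu\nu}$ of some class. Summing Eq. (6) over these groups proves (b). ∎

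**Lemma 2.** With high probability, every equilibrium state with $n/2\le|S|\le2n$ has a threshold $\theta\ge\sqrt{|S|/n}-o(1)$.

*Proof.* Take the empty anchor and the single class $S$, and condition on the pattern components in $S$. The inputs $F_i(S)=c_0\sum_\mu\xi_i^\mu\cdot BX^\mu$, for $i\notin S$, are then independent and identically distributed. Each is the sum of two independent centered parts, from the irregular and the regular groups.

By Eq. (8) with $\varepsilon=v=2$, the irregular part has variance at most $C\rho_f^2f=o(1)$.

The regular part has variance $c_0^2f(1-f)\sum_{\rm reg}|BX^\mu|^2$. Before conditioning, this is a sum of $P$ independent terms with total mean $(1+o(1))|S|/(2n\ell)$. Each term is at most $C/\omega$ times its own mean. By Hoeffding's inequality, a relative deviation $\Delta$ has probability at most $2e^{-c\Delta^2\omega^2P}$. Since $\omega^2P\gg n\ell$, we can exclude such deviations for all $S$.

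The summands of the regular part are $O(N^{-1/2})$, so the Berry–Esseen theorem applies uniformly in $S$. Apply Chebyshev's inequality to the irregular part. Then for each $\Delta>0$ there is $\Delta'>0$ such that

$$
\mathrm{Prob}\big(F_i(S)\ge\sqrt{|S|/n}-\Delta\big)\ge a^{1-\Delta'}
$$

conditionally. The probability that no $i\notin S$ reaches this level is at most $\exp(-na^{-\Delta'}/2)$, and there are fewer than $e^{3n\ell}$ sets $S$. In an equilibrium state, $\theta$ exceeds the input of every $i\notin S$. ∎

### C. Absence of equilibrium states

**Proposition 1.** Let the target be the memory pattern or the OR mixed state, or let $\rho=0$. Suppose that $\rho<\bar\theta$, and that no triple with $M\le m<1$ is feasible for $(\rho,\bar\theta)$. Then for some $\delta>0$ and all small $f$, with high probability no $(M,\delta)$-state has a threshold of at least $\bar\theta-\delta$.

*Proof.* Suppose the contrary. We can then choose a sequence with $\delta\to0$, taking $f$ small given $\delta$ and $N$ large given $f$, along which such a state $S$ exists and Lemma 1 holds. By a diagonal choice, the error terms of the lemma tend to zero along the sequence for every fixed rational choice of kernel values.

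*Choice of the anchor.* If $\rho=0$, take $\mathcal A=\{1\}$, $G=V$ and $R_1=R=S\cap V$. The signal is $O(\rho_f)$ on every neuron, and the error in Lemma 1(b) tends to zero.

If $\rho>0$, let $\mathcal A$ consist of group 1 and every group having a pattern that shares more than $\delta n$ neurons with $S$. Distinct patterns share only $o(n)$ neurons, so there are at most $3/\delta$ such patterns. Let $G$ be the union of the patterns in $\mathcal A$, and put $R=S\cap G$. Every subset of $S$ is $\delta$-spread, so the error in Lemma 1(b) again tends to zero.

In both cases $|R|\ge(M-\delta)n$, and the signal on $W=S\setminus R$ is $o(1)$.

*The signal on $R$ when $\rho>0$.* Only $o(n)$ neurons lie in two patterns of $\mathcal A$. Their signal is bounded for fixed $\delta$, so they do not affect averages. For the memory pattern take $R_1=R$. Since the entries of $B$ are at most 1, the signal on any other neuron of $R$ is at most $\rho|R|/n+o(1)$.

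For the OR mixed state, partition $R$ into pieces, one for each pattern of $\mathcal A$. Each piece has at most $(1/s+o(1))n$ neurons. Start the classes $R_1,\dots,R_s$ with the $s$ largest pieces. Distribute the remaining neurons of $R$ among them, keeping $|R_\nu|\le(1/s+\delta+o(1))n$. Every neuron now lies in a class at least as large as its own piece.

The signal on a neuron is, up to $o(1)$,

$$
\frac{\rho s}{1+(s-1)b}\cdot\frac{b\,|S\cap\text{its group}|+(1-b)\,|\text{its piece}|}{n}.
$$

On $R_\nu$ it is therefore at most $\rho\varphi_\nu+o(1)$, with $\varphi_\nu$ evaluated at the class sizes. Thus the use of patterns from other groups gives no more signal than the target itself could supply.

*Passage to the limit.* The values of $Q$ on pairs of classes are bounded by Lemma 1. Pass to a subsequence along which they converge, and along which $|R_\nu|/n\to p_\nu$ and $|W|/n\to u$. Then $m\ge M$ and $u=1-m$.

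Denote the limiting class sizes by $w_j$. Lemma 1 gives, for every symmetric matrix $(\Lambda_{jj'})$,

$$
\sum_{j,j'}\Lambda_{jj'}Q_{jj'}\le\frac12\sum_{j,j'}w_jw_{j'}\Lambda_{jj'}^2+u .
\tag{9}
$$

For kernels supported on $R\subset G$, the term $u$ is absent. Letting the values of such a kernel tend to zero shows that $Q(R_\nu,R_{\nu'})=0$. Letting $\Lambda_{jj'}\to\pm\infty$ in Eq. (9) shows that $Q_{jj'}=0$ whenever $w_jw_{j'}=0$.

If $u=0$, all the noise terms vanish and $\varphi_\nu=1$. Summing $F_i(S)\ge\bar\theta-\delta$ over $R$ gives $\rho\ge\bar\theta$, a contradiction.

If $u>0$, write $Q(R_\nu,W)=up_\nu y_\nu$ and $Q(W,W)=u^2z$. Summing the same inequality over $R_\nu$ gives (2a), and summing it over $W$ gives (2b). Substituting the values $y_\nu$ and $z$ for $\Lambda$ in Eq. (9) gives (2c). The triple is feasible, which is again a contradiction. ∎

### D. Construction of equilibrium states

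We first find a set $W$ for which Lemma 1(a) is an equality. Equality will force the inputs of almost all individual neurons to take the values in (2a) and (2b).

Fix an anchor with $\mathcal A=\{1\}$, and a triple with $u>0$ and equality in (2c). Let $R_\nu\subset G$ be disjoint sets determined by group 1, with $|R_\nu|=(p_\nu+o(1))n$. Let $W$ range over the sets of $\lfloor un\rfloor$ neurons outside $G$.

Let $\Lambda_W$ equal $y_\nu$ on $R_\nu\times W$ and $W\times R_\nu$, equal $z$ on $W\times W$, and vanish elsewhere. Then $\|\Lambda_W\|^2=2u+o(1)$.

**Lemma 3.** With high probability, $\max_W\tilde H(\Lambda_W)\ge2u-o(1)$.

*Proof.* Condition on group 1. If $|W\cap W'|=qn$, then $q\le u$, and so

$$
\langle\Lambda_W,\Lambda_{W'}\rangle=2q\Big(\sum p_\nu y_\nu^2+\frac{qz^2}2\Big)+o(1)\le2q+o(1).
$$

Let $h^\mu(W)=\tilde H^\mu(\Lambda_W)-\mathbb E\tilde H^\mu(\Lambda_W)$. Let $g^\mu(W)=\sum_{i\in W}g_i^\mu$, where the $g_i^\mu$ are independent centered Gaussian variables of variance $2/(Pn^2\ell)$. By Eq. (7), uniformly in $W$ and $W'$,

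$$
\mathbb E\big(h^\mu(W)-h^\mu(W')\big)^2\ge\frac{4(u-q)-o(1)}{Pn\ell}
=\mathbb E\big(g^\mu(W)-g^\mu(W')\big)^2-\frac{o(1)}{Pn\ell}.
\tag{10}
$$

We need an elementary expansion. Let $h$ be a centered random function on a finite set, and let $\langle\cdot\rangle$ denote the average under a probability measure independent of $h$. Then

$$
\Big|\mathbb E\ln\langle e^h\rangle-\tfrac14\mathbb E\big\langle(h(W)-h(W'))^2\big\rangle\Big|\le C\max_W\mathbb E\,|h(W)|^3e^{2|h(W)|},
\tag{11}
$$

where $W$ and $W'$ are independent samples. This is Taylor's formula for $t\mapsto\ln\langle e^{th}\rangle$ on $[0,1]$. Indeed, by Jensen's inequality and Chebyshev's association inequality, the third derivative is bounded in absolute value by

$$
8\langle|h|^3e^{|h|}\rangle\langle e^{|h|}\rangle\le8\langle|h|^3e^{2|h|}\rangle .
$$

Fix $\lambda>0$ and put $\beta=\lambda n\ell$. In $\mathbb E\ln\sum_W\exp[\beta\sum_\mu h^\mu(W)]$, replace $h^\mu$ by $g^\mu$, one group at a time. At each step apply Eq. (11) to both functions, using the Gibbs measure formed from the other groups.

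Both $\beta h^\mu$ and $\beta g^\mu$ have variance $O(n\ell/P)=o(1)$. The first is bounded by $o(1)$ and the second is Gaussian, so the right side of Eq. (11) is $o(n\ell/P)$ for both. By Eq. (10), each replacement increases the expression by at most $o(n\ell/P)$.

There are at most $e^{(u+o(1))n\ell}$ sets $W$. Dividing by $\beta$, we obtain

$$
\mathbb E\max_W\tilde H(\Lambda_W)\ge\mathbb E\max_W\sum_\mu g^\mu(W)-\frac u\lambda-o(1).
$$

The maximum on the right is the sum of the $\lfloor un\rfloor$ largest among $N-|G|$ independent Gaussian variables of variance $(2+o(1))/(n^2\ell)$. Their upper $ua$-quantile is $(1+o(1))\sqrt{2\ell}$ standard deviations, which equals $(2+o(1))/n$. The expected maximum is thus at least $2u-o(1)$.

The number $\lambda$ is arbitrary. Changing one group changes $\max_W\tilde H$ by $O(1/N)$, so McDiarmid's inequality completes the proof. ∎

**Lemma 4.** Fix $\Delta>0$. With high probability the following holds. Suppose that all but $o(n)$ neurons satisfy $F_i(S)\ge\theta+\Delta$ if $i\in S$, and $F_i(S)\le\theta-\Delta$ if $i\notin S$. Then for every small fixed $\delta>0$, the Hamming ball of radius $\lfloor\delta n\rfloor$ about $S$ is invariant under the dynamics and contains an equilibrium state with threshold $\theta$.

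*Proof.* Use the empty anchor, and let $|T|,|D|\le\delta n$. Apply Lemma 1 to the kernels $\pm\delta^{-1/2}(1_T1_D^{\sf T}+1_D1_T^{\sf T})$, with $\varepsilon_j=v_j=\delta$. This gives $|Q(T,D)|\le C\delta^{3/2}$ for small $f$.

Let $S'$ be in the ball. Suppose that $|F_i(S')-F_i(S)|>\Delta/2$ for $\delta n/4$ neurons. Half of them have changes of the same sign. They form a set $T$ with

$$
\delta\Delta/16\le|Q(T,S'\setminus S)-Q(T,S\setminus S')|\le2C\delta^{3/2},
$$

which is impossible for small $\delta$. Hence, for all but $\delta n/2$ neurons, $F_i(S')$ lies strictly on the side of $\theta$ prescribed by $S$. This proves invariance.

Now minimize the energy $-\frac12\sum_{i,i'\in S'}J_{ii'}+\theta|S'|$ over the ball, and choose a minimizer with the most firing neurons. On the boundary of the ball, some neuron that disagrees with $S$ can be flipped back with a strict decrease of the energy. The minimizer is therefore interior, and all its single flips stay in the ball. Minimality gives $F_i\ge\theta$ on the minimizer. Minimality and the tie-breaking rule give $F_i<\theta$ off it. ∎

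**Proposition 2.**

(a) Let the target be the memory pattern or the OR mixed state with $\rho\le1$, or let $\rho=0$. If a triple with $0<m<1$ is feasible for $(\rho,1)$, with strict inequality in (2a), then the target is $m$-stable.

(b) If $\rho>1$, every target is 1-stable. Any fixed threshold in $(\max(1,b\rho),\rho)$ works for the memory pattern, and any in $((k-1)\rho+1,k\rho)$ works for $\gamma^{(s,k)}$.

*Proof.* (a) The point $y_\nu=1/(1+u)$, $z=2/(1+u)$ satisfies (2b) with equality and (2c) strictly. Move $(y,z)$ slightly toward this point, and then increase $z$ until (2c) is an equality. Both (2a) and (2b) are now strict at $\theta=1$. Choose $\theta$ and $\Delta>0$ such that $\theta\ge1+3\Delta$ and their left sides are at least $\theta+3\Delta$.

If $\rho>0$, let $G$ be the union of the patterns of group 1, and choose $R_\nu\subset U^{1\nu}$. If $\rho=0$, let $G=V$. Take a maximizing $W$ from Lemma 3, and put $S=R\cup W$.

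*The set $W$ does not condense on another pattern.* Let $\rho>0$, and suppose that $W$ shares more than $\varepsilon n$ neurons with a pattern of group $\mu\neq1$. Add this group to the anchor, which changes $\tilde H$ by $O(1/N)$. Lemma 1(a) then gives $\tilde H(\Lambda_W)\le2u-\varepsilon+o(1)$, contrary to Lemma 3.

Hence every subset of $G\cup W$ is $\varepsilon$-spread, for each fixed $\varepsilon$. The error in Lemma 1(b) is therefore $o(1)$ for kernels supported on $G\cup W$. When $\rho=0$ it is $o(1)$ for all kernels. In either case

$$
H(\Lambda_W)\ge2u-o(1)=\tfrac12\|\Lambda_W\|^2+u-o(1).
\tag{12}
$$

*Noise on $G\cup W$.* Put $\bar F_i=n^{-1}\sum_{i'\in S}(\Lambda_W)_{ii'}$. Up to $o(1)$, this is $uy_\nu$ on $R_\nu$, is $\sum p_\nu y_\nu+uz$ on $W$, and is 0 on $G\setminus R$.

For $T\subset G\cup W$ with $|T|=\lfloor\delta n\rfloor$, apply Lemma 1 to $\Lambda_W+t(1_T1_S^{\sf T}+1_S1_T^{\sf T})$ and subtract Eq. (12). The result is

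$$
t\Big[Q(T,S)-\frac1n\sum_{i\in T}\bar F_i\Big]\le t^2\delta+o(1).
$$

Take $t=\pm\Delta/2$. The mean noise on any such $T$ then differs from the mean of $\bar F_i$ by at most $\Delta/2+o(1)$. Since $\delta$ is arbitrary, the noise is within $\Delta$ of $\bar F_i$ on all but $o(n)$ neurons of $G\cup W$.

*Noise on the remaining neurons.* Let $T$ be disjoint from $G\cup W$, with $|T|=\lfloor\delta n\rfloor$. Use the same kernel with $t=1$. Both $\frac12\|\Lambda\|^2$ and $|D\setminus G|/n$ increase by $\delta+o(1)$. The set $T$ is $\delta$-spread, so Lemma 1 and Eq. (12) give

$$
2Q(T,S)\le2\delta+CK\delta^2+o(1).
$$

The mean noise on $T$ is at most $1+CK\delta+o(1)$. Taking $\delta$ small shows that all but $o(n)$ of the remaining neurons receive noise at most $1+\Delta$.

*Total input.* Apart from $o(n)$ neurons, the signal is $\rho\varphi_\nu+o(1)$ on $R_\nu$, at most $1+o(1)$ on $G\setminus R$, and $o(1)$ outside $G$. Adding signal and noise, we find that $S$ satisfies the hypothesis of Lemma 4. The resulting equilibrium state has the required firing rate and overlap.

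(b) Take $S=V$, $W=\emptyset$ and $\Lambda_W=0$, so that Eq. (12) holds with $u=0$. Let $G$ be the union of the patterns of group 1 for the memory pattern, and let $G=V$ for a mixed state. Subsets of $G$ are $\varepsilon$-spread for every fixed $\varepsilon$.

The two noise estimates above apply for every $\Delta>0$. With $o(n)$ exceptions, the noise is within $\Delta$ of zero on $G$ and at most $1+\Delta$ elsewhere.

For the memory pattern, the signal tends to $\rho$ on $V$, to $b\rho$ on $G\setminus V$, and to 0 elsewhere, again with $o(n)$ exceptions. For a mixed state, it tends to $j\rho$ on a neuron that fires in $j$ patterns of group 1. Lemma 4 therefore applies at each of the stated thresholds. ∎

### E. Evaluation of the storage capacities and threshold values

*Proof of Theorem 1.* Consider the memory pattern or the OR mixed state. Note that $\rho_c(M)\le1$, because $m=1$ and $y_\nu=1$ are feasible for $(1,1)$.

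If $\rho<\rho_c(M)$, Lemma 2 and Proposition 1 with $\bar\theta=1$ show that the target is $M$-unstable.

If $\rho_c(M)<\rho\le1$, take a triple with $m\ge M$ that is feasible at a smaller value of $\rho$. It has $m<1$, since $m=1$ requires a signal strength of at least 1. It satisfies (2a) strictly at $\rho$, so Proposition 2(a) gives $M$-stability. For $\rho>1$ use Proposition 2(b).

The capacity is thus $\rho_c^{-2}\alpha_0$, and it remains to evaluate $\rho_c$.

Take one class with $0<m<1$, and maximize $y$ subject to (2b) and (2c) at $\theta=1$. The point of the ellipse (2c) with the largest $y$ violates (2b), so the maximum has $z=(1-my)/u$. Substitution in (2c) gives

$$
m(2-m)y^2-2my+2m-1\le0,\qquad\text{whose larger root is}\quad y_+=\frac{1+u\sqrt{2/m}}{2-m}.
$$

Condition (2a) can therefore be met exactly when $\rho\ge\rho_1(m)$, where

$$
\rho_1(m)=\frac{1-uy_+}m=\frac{1-u^2\sqrt{2/m}}{m(2-m)}=1-\big(\sqrt{2/m}-1\big)\frac{u^2}{1-u^2}.
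$$

The last form shows that $\rho_1$ is increasing, with $\rho_1(1)=1$. It vanishes when $2u^4=m$, that is, at $M_*$. Hence $\rho_c=\max(\rho_1,0)$ for the memory pattern, which proves (i).

For the OR mixed state, the uniform choice $p_\nu=M/s$ gives $\varphi_\nu=M$. Thus $\rho_c(M)\le\max(\rho_1(M),0)$.

Conversely, in a feasible triple with $m<1$, replace every $y_\nu$ by its mean $\sum p_\nu y_\nu/m$. This preserves (2b) and, by convexity, (2c), so the mean is at most $y_+$. Averaging (2a) gives

$$
\rho\ge\frac{m\rho_1(m)}{\varphi^*(m)},\qquad \varphi^*(m)=\frac{s[bm+(1-b)\min(m,1/s)]}{1+(s-1)b}\le1 .
$$

This also holds at $m=1$. The ratio $m/\varphi^*(m)$ is nondecreasing. For $M>M_*$ it follows that

$$
\rho_c(M)\ge M\rho_1(M)/\varphi^*(M)\ge M\rho_1(M).
$$

When $M=j/s$, the first bound is attained by setting $j$ of the $p_\nu$ equal to $1/s$ and the rest to 0. This proves (ii), including Eq. (4).

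The first assertion of (iii) is Proposition 2(b). For $\rho=0$, Lemma 2 and Propositions 1 and 2(a) apply to every target. No triple with $m>M_*$ is feasible, because $\rho_1(m)>0$. For $m<M_*$, the triple with $y=y_+$ satisfies (2a) strictly, because $\rho_1(m)<0$. ∎

*Proof of Theorem 2.* In the original units, $\theta_0^{\rm OR}/\theta_0^{\rm mem}\to\sqrt s$ and $(\theta_0^{\rm OR})^2\to s\kappa$.

If $\kappa<1/s$, choose a threshold strictly between $\max(b,\sqrt{s\kappa})$ and 1 in these units. It lies in both intervals of Proposition 2(b), because the signal strengths are 1 and $1+(s-1)b$.

If $\kappa>1/s$, use the units of the memory pattern, in which $\rho<\sqrt s$. By Lemma 2, an $(M,\delta)$-state of the OR mixed state has a threshold of at least $\sqrt s\,(1-\delta)$.

For a triple with $m\ge M>0$, conditions (2b) and (2c) and the Cauchy–Schwarz inequality give

$$
\theta\le\sqrt{m+2u}=\sqrt{1+u}<\sqrt2\le\sqrt s .
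$$

No such triple is feasible for $(\rho,\sqrt s)$. For small $\delta$, Proposition 1 therefore excludes an $(M,\delta)$-state of the memory pattern at any of these thresholds. ∎

## IV. Conclusion

We obtained the storage capacities of the memory pattern and of the OR mixed state at the sparse limit, at every required overlap. At $M=1$ they are given by Eq. (1), which supplies the constants in the law $1/|f\ln f|$ of [5] and agrees with the replica value of [3] for $s=1$.

Equilibrium states do not disappear at this loading rate. For the memory pattern their largest overlap decreases continuously, since $\kappa_{\rm mem}(M)\approx1+2(\sqrt2-1)(1-M)^2$ near $M=1$. It equals $1/2$ at $9/4$ times the perfect-recall capacity, and it tends to $M_*$ as the loading rate grows. The same limit $M_*$ holds for every mixed state and does not depend on $s$ or $b$. Each state that we constructed lies in a ball of extensive radius that the dynamics cannot leave.

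Accepting a smaller overlap raises the two capacities separately, but it does not help the two states to coexist. A common threshold is available exactly up to

$$
\alpha\sim\frac1{2s^2(1+(s-1)b^2)f|\ln f|}.
$$

These are statements about existence at the sparse limit. We have not shown that the dynamics started at the target reaches the states found above $\alpha_0$. For $k\ge2$, the interpolation between overlap 1 and overlap $M_*$ on the scale $\alpha\asymp f^{k-2}/|\ln f|$ also remains open.
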